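\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Of{{\mathcal O}}
\def\R{{\mathcal R}}
\def\div{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\wt{\operatorname{wt}}
\def\Cl{\operatorname{Cl}}
\def\Spec{\operatorname{Spec}}
\def\pr{\operatorname{pr}}
\def\bangle#1{\langle #1 \rangle}

\begin{document}

\title[Cox rings via division with remainder]
{The Cox ring of a variety with torus action \\ via division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
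We give a short proof of the theorem of Hausen and S\"uss describing the Cox ring of a normal variety with torus action in terms of the Cox ring of an orbit space. Division with remainder for invariant divisors yields an explicit basis of the first ring as a module over the second, and the presentation is read off from this basis. The same argument covers the version for a separated quotient, and with it the trinomial presentation in complexity one. No universal torsor and no lifting of the action is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\KK$ of characteristic zero. Consider a normal variety $X$ over $\KK$ such that $\Gamma(X,\Of^*) = \KK^*$ holds and $\Cl(X)$ is finitely generated; the first condition is automatic if $X$ is complete. The spaces of sections of all divisor classes add up to the Cox ring
$$
\R(X) \ = \ \bigoplus_{[D] \in \Cl(X)} \Gamma(X,\Of_X(D)),
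$$
whose multiplication is recalled in Section~\ref{sec:cox}. Suppose that a torus $T$ acts effectively on $X$. Hausen and S\"uss showed in~\cite[Thms.~1.1--1.3]{HS} how to obtain $\R(X)$ from the Cox ring of a quotient. The purpose of this note is to give a simpler proof of their three theorems, which we now state.

The points with finite isotropy group form a dense open subset $X_0 \subseteq X$. By~\cite{Su}, it has a geometric quotient $q \colon X_0 \to X_0/T$, where $X_0/T$ is normal but need not be separated. For an invariant prime divisor $P \subseteq X$, write $T_P$ for the isotropy group of a general point of $P$. Let $E_1, \ldots, E_m$ be the prime divisors of $X$ that miss $X_0$. Let $D_1, \ldots, D_n$ be the invariant prime divisors $P$ for which $T_P$ is finite and non-trivial, and put $l_j := |T_{D_j}|$. The canonical section of an effective divisor $D$ is written $1_D$.

\begin{theorem}
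\label{thm1}
Pulling back sections embeds $\R(X_0/T)$ into $\R(X)$, compatibly with the gradings. Sending $S_k$ to $1_{E_k}$ and $T_j$ to $1_{D_j}$ extends this embedding to an isomorphism
$$
\R(X_0/T)[S_1, \ldots, S_m, T_1, \ldots, T_n] \,/\, \bangle{T_j^{l_j} - 1_{q(D_j)}; \; 1 \le j \le n}
\ \to \ \R(X),
$$
which is $\Cl(X)$-graded for $\deg(S_k) = [E_k]$ and $\deg(T_j) = [D_j]$. Finite generation of $\R(X)$ is equivalent to that of $\R(X_0/T)$.
\end{theorem}

The second theorem replaces $X_0/T$ with a separated variety. Take any separation $\pi \colon X_0/T \dashrightarrow Y$; see Definition~\ref{def:sep} for the notion and Proposition~\ref{prop:sep} for existence. Each invariant prime divisor of $X$ meeting $X_0$ lies, via $\pi \circ q$, over a prime divisor of $Y$. Choose distinct prime divisors $C_0, \ldots, C_r$ of $Y$ such that over any other one there lies just one invariant prime divisor $P$, and this $P$ has trivial $T_P$. List those over $C_i$ as $D_{i1}, \ldots, D_{in_i}$ and put
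$$
l_{ij} \ := \ |T_{D_{ij}}|,
\qquad\qquad
T_i^{l_i} \ := \ T_{i1}^{l_{i1}} \cdots T_{in_i}^{l_{in_i}}.
$$
Below, the indices of the variables $S_k$ and $T_{ij}$ range over $1 \le k \le m$, $0 \le i \le r$ and $1 \le j \le n_i$.

\begin{theorem}
\label{thm2}
Pulling back sections embeds $\R(Y)$ into $\R(X)$, compatibly with the gradings. Sending $S_k$ to $1_{E_k}$ and $T_{ij}$ to $1_{D_{ij}}$ extends this embedding to an isomorphism
$$
\R(Y)[S_k, T_{ij}] \,/\, \bangle{T_i^{l_i} - 1_{C_i}; \; 0 \le i \le r}
\ \to \ \R(X),
$$
which is $\Cl(X)$-graded for $\deg(S_k) = [E_k]$ and $\deg(T_{ij}) = [D_{ij}]$. Finite generation of $\R(X)$ is equivalent to that of $\R(Y)$.
\end{theorem}

The third theorem concerns the case $\dim(T) = \dim(X) - 1$ and $\Gamma(X,\Of) = \KK$. Then $Y$ turns out to be $\PP_1$, so the $C_i$ are points $[b_i,c_i]$. Adding points if necessary, assume $r \ge 1$. For $0 \le i \le r-2$, put
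$$
g_i \ := \ \det
\begin{pmatrix}
T_i^{l_i} & T_{i+1}^{l_{i+1}} & T_{i+2}^{l_{i+2}} \\
b_i & b_{i+1} & b_{i+2} \\
c_i & c_{i+1} & c_{i+2}
\end{pmatrix}.
$$

\begin{theorem}
\label{thm3}
Assume $\dim(T) = \dim(X)-1$ and $\Gamma(X,\Of) = \KK$. Then $Y \cong \PP_1$ holds, and sending $S_k$ to $1_{E_k}$ and $T_{ij}$ to $1_{D_{ij}}$ gives a $\Cl(X)$-graded isomorphism
$$
\KK[S_k, T_{ij}] \,/\, \bangle{g_0, \ldots, g_{r-2}} \ \to \ \R(X).
$$
Thus, $\R(X)$ is a finitely generated $\KK$-algebra.
\end{theorem}

The proofs known to us in arbitrary complexity are the original one and its version in~\cite[Sec.~4.4]{ADHL}. One lifts the action to the universal torsor of the smooth locus of $X$, divides out first the infinite and then the finite isotropy groups of divisors, and identifies the result, up to codimension two, as the universal torsor of $X_0/T$. A further computation leads from $X_0/T$ to $Y$. In complexity one, Hausen and Wrobel~\cite{HW} treat non-complete varieties along these lines. Vezier~\cite{Ve}, extending a result of Ponomareva, derives a generalization of Theorem~\ref{thm3} from his theory of equivariant Cox rings.

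The proof given here stays on $X$. Every invariant divisor is, in a unique way, a pullback from the quotient plus a remainder. Decomposing sections into weight spaces then shows that the canonical sections of the effective remainders form a basis of $\R(X)$ over the Cox ring of the quotient; see Proposition~\ref{prop:basis}. This gives injectivity, generators and relations in one step, and it applies to $X_0/T$ and $Y$ alike. Apart from textbook facts, the only input is Sumihiro's theorem on invariant affine neighbourhoods.

The ingredients have well-known precursors. Matching weights with invariant divisors is Cox's argument for toric varieties~\cite{Co}. Weight spaces are described by rounded divisors on a quotient in work of Demazure~\cite{De} and of Altmann and Hausen~\cite{AH}. Petersen and S\"uss~\cite{PS} do this for sections of invariant divisors, in the language of polyhedral divisors; they also have a version of formula~\eqref{eq:div}. Our bookkeeping of weights is an elementary substitute for the grading by linearized divisor classes in~\cite{Br,Ve}. Finally, splitting off canonical sections until a pullback is left is the method by which~\cite[Prop.~2.3]{HS} compares a prevariety with its separation. Our point is that, applied weight by weight, this method proves the whole theorem.

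Section~\ref{sec:cox} fixes a convenient model of the Cox ring and constructs separations. The theorems are proved in Section~\ref{sec:proofs}.

\section{Cox rings and separations}
\label{sec:cox}

A prevariety is an integral, not necessarily separated, scheme of finite type over $\KK$, and a variety is a separated prevariety. Divisors are Weil divisors. For a divisor $D$ on a normal prevariety $Z$, we abbreviate
$$
L(D) \ := \ \{f \in \KK(Z)^*; \; \div(f) + D \ge 0\} \cup \{0\}.
$$

We recall the definition of the Cox ring from~\cite[Sec.~1.4.2]{ADHL}. Assume that $\Gamma(Z,\Of^*) = \KK^*$ holds and $\Cl(Z)$ is finitely generated. By a \emph{complement} we mean a subgroup $N \subseteq \KK(Z)^*$ with $\KK(Z)^* = \KK^* \times N$. Any subgroup $N'$ with $N' \cap \KK^* = \{1\}$ is contained in a complement. Indeed, $\KK^*$ is divisible, so the projection $\KK^* \times N' \to \KK^*$ extends to $\KK(Z)^*$, and we take the kernel of an extension.

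Fix a complement $N$. Every principal divisor is $\div(h)$ for exactly one $h \in N$. Hence the isomorphisms $L(D + \div(h)) \to L(D)$, $f \mapsto fh$, where $h \in N$, consistently identify the spaces $L(D)$ of all divisors in a given class. Call the resulting space $\R(Z)_{[D]}$ and denote the isomorphism $L(D) \to \R(Z)_{[D]}$ by $f \mapsto f_D$. The \emph{Cox ring} $\R(Z)$ is the direct sum of the $\R(Z)_{[D]}$, and one computes in it by the rules
\begin{equation}
\label{eq:rules}
f_D \cdot f'_{D'} \ = \ (ff')_{D+D'},
\qquad\qquad
(fh)_D \ = \ f_{D + \div(h)} \quad \text{for } h \in N.
\end{equation}
For $D \ge 0$, the function $f = 1$ gives the \emph{canonical section} $1_D$. Up to graded isomorphism, $\R(Z)$ is independent of $N$; the choice of $N$ fixes the scaling of the canonical sections. Using only divisors from a finitely generated group that maps onto $\Cl(Z)$ gives the same ring, and our identifications then form a shifting family as in~\cite[Sec.~2]{HS}. So this is the ring considered there.

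\begin{example}
\label{ex:P1}
For each $a \in \PP_1$, choose a non-zero linear form $\lambda_a \in \KK[x,y]$ vanishing at $a$. For $D = \sum d_a a$, put $\lambda^D := \prod \lambda_a^{d_a}$. The $\lambda^D$ with $\deg(D) = 0$ form a complement. With this choice, $f_D \mapsto f\lambda^D$ is an isomorphism $\R(\PP_1) \to \KK[x,y]$, and it sends $1_a$ to $\lambda_a$.
\end{example}

We turn to separations in the sense of~\cite[Def.~2.1]{HS}. Call an open subset of a prevariety \emph{big} if it is non-empty and meets every prime divisor.

\begin{definition}
\label{def:sep}
Let $Z$ be a normal prevariety and $Y$ a normal variety. A rational map $\pi \colon Z \dashrightarrow Y$ is a \emph{separation} if it restricts to a surjective local isomorphism $U \to V$ between big open subsets $U \subseteq Z$ and $V \subseteq Y$.
\end{definition}

In~\cite{HS}, a separation of $X_0/T$ is obtained from its universal torsor and an embedding into a toric prevariety. The diagonal map familiar from the proof of Chow's lemma gives one directly.

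\begin{proposition}
\label{prop:sep}
Every normal prevariety $Z$ has a separation.
\end{proposition}

\begin{proof}
Cover $Z$ by non-empty affine open subsets $Z_1, \ldots, Z_s$ and choose projective closures $Z_i \subseteq \overline{Z}_i$. Let $\pi \colon Z \dashrightarrow \overline{Z}_1 \times \cdots \times \overline{Z}_s$ be the diagonal rational map and $Y'$ the closure of its image. Since $Z$ is normal and $Y'$ is projective, $\pi$ is defined on a big open subset $U \subseteq Z$.

Put $U_i := U \cap Z_i$ and let $\pr_i \colon Y' \to \overline{Z}_i$ be the projection. The map $\pi \colon U_i \to \pr_i^{-1}(U_i)$ is a section of a separated morphism and hence a closed embedding. Its image is dense, so it is an isomorphism. Thus $Y := \pi(U)$ is open in $Y'$ and normal, and $U \to Y$ is a surjective local isomorphism.
\end{proof}

\begin{remark}
\label{rem:sep}
A separation identifies $\KK(Z)$ with $\KK(Y)$. It induces a surjection from the prime divisors of $Z$ to those of $Y$ which preserves the associated valuations. Since $\pi$ is injective on a dense open subset, this surjection becomes injective after discarding finitely many prime divisors of $Z$. So all its fibers are finite, and almost all of them have one element.
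\end{remark}

\section{Proof of Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}}
\label{sec:proofs}

Let $X$ and $T$ be as in the introduction, and let $M$ be the character lattice of $T$. A rational function $h$ is \emph{homogeneous of weight} $u \in M$ if $h(t \cdot x) = \chi^u(t)h(x)$ holds for all $t \in T$. Sumihiro's theorem~\cite[Cor.~2]{Su} says that a normal variety with torus action is covered by invariant affine open subsets. We also use three standard facts on tori. The irreducible components of an invariant closed set are invariant, as $T$ is connected. An invariant subspace of a sum of weight spaces is the direct sum of its own weight spaces. Finally, in characteristic zero, any subgroup $M' \subseteq M$ consists precisely of the characters that are trivial on the common kernel of $M'$.

The first lemma is well known; for the localization used in its proof, compare~\cite[\S 10]{Fo}.

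\begin{lemma}
\label{lem:weights}
The following statements hold on $X$.
\begin{enumerate}
\item[(i)] Every $u \in M$ is the weight of a non-zero homogeneous rational function.
\item[(ii)] Every divisor class contains an invariant divisor.
\item[(iii)] If $D$ is invariant, then $L(D)$ is the direct sum of its weight spaces $L(D)_u$.
\item[(iv)] A function $h \in \KK(X)^*$ is homogeneous if and only if $\div(h)$ is invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a non-empty invariant affine open subset $U = \Spec A$, and let $B$ arise from the $M$-graded ring $A$ by inverting all non-zero homogeneous elements. The weights of $B$ form a subgroup of $M$ whose common kernel acts trivially on $X$. By effectivity, this subgroup is $M$, which proves~(i).

Choosing non-zero homogeneous elements whose weights form a basis of $M$, we see that $B$ is a Laurent polynomial ring over the field $B_0$. So $B$ is factorial. Its height one primes correspond to those prime divisors of $X$ that meet $U$ and whose ideal in $A$ contains no non-zero homogeneous element. These are exactly the non-invariant prime divisors. Hence the non-invariant components of any divisor can be removed by adding a principal divisor, which is~(ii). If $D$ is invariant, then the elements of $L(D)$ have no pole at any height one prime of $B$. Thus $L(D)$ is an invariant subspace of $B$, and~(iii) follows.

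In~(iv), ``only if'' is clear. If $\div(h)$ is invariant, then for each $t \in T$ the function $h(t \cdot x)/h(x)$ is a unit on $X$ and hence constant. So $\KK h$ is an invariant line in $L(-\div(h))$, and $h$ is homogeneous by~(iii).
\end{proof}

Next we read off isotropy groups from the orders of invariant functions.

\begin{lemma}
\label{lem:isotropy}
Let $P \subseteq X$ be an invariant prime divisor, and let $e\ZZ \subseteq \ZZ$ be the group of orders along $P$ of the non-zero invariant rational functions. Then the character group of $T_P$ is isomorphic to $\ZZ/e\ZZ$.
\end{lemma}

\begin{proof}
Take an invariant affine open subset $U = \Spec A$ meeting $P$, and let $\mathfrak{p} \subseteq A$ be the ideal of $P$. On the multiplicative group $H$ of non-zero homogeneous rational functions, weight and order define homomorphisms
$$
\wt \colon H \ \to \ M,
\qquad\qquad
\ord_P \colon H \ \to \ \ZZ.
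$$
The first is onto by Lemma~\ref{lem:weights}~(i). The second is onto because $\mathfrak{p}$ has homogeneous generators, and one of them generates $\mathfrak{p}A_{\mathfrak{p}}$.

Choose finitely many homogeneous elements of $A \setminus \mathfrak{p}$ that generate the algebra $A/\mathfrak{p}$, and let $M_P \subseteq M$ be the subgroup generated by their weights. At a point of $P \cap U$ where none of them vanishes, the isotropy group is the common kernel of $M_P$. So this kernel is $T_P$, and its character group is $M/M_P$. By construction, $M_P \subseteq \wt(\ker \ord_P)$ holds. Conversely, an $h \in H$ of order zero is defined and non-zero at a general point of $P$; thus its weight is trivial on $T_P$ and lies in $M_P$. We conclude
$$
M/M_P
\ \cong \ H / (\ker \wt \cdot \ker \ord_P)
\ \cong \ \ZZ / \ord_P(\ker \wt)
\ = \ \ZZ/e\ZZ,
$$
as claimed.
\end{proof}

The proof also shows that $T_P$ is trivial for almost all $P$. Namely, if the weights of $h_1, \ldots, h_d \in H$ generate $M$, then $M_P = M$ holds unless $P$ occurs in some $\div(h_i)$.

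From now on, $Y$ denotes \emph{either} $X_0/T$ \emph{or} the target of a separation $\pi$ of $X_0/T$. Accordingly, $p \colon X \dashrightarrow Y$ stands for $q$ or for $\pi \circ q$.

As $q$ is a geometric quotient, we have $\KK(X_0/T) = \KK(X)^T$, and the closed subsets of $X_0/T$ correspond to the invariant closed subsets of $X_0$. This correspondence preserves irreducibility, because $T$ is connected. It preserves codimension, because all fibers of $q$ have dimension $\dim(T)$. Together with Remark~\ref{rem:sep}, this gives $\KK(Y) = \KK(X)^T$ and a surjection with finite fibers
$$
\{\text{invariant prime divisors of } X\} \setminus \{E_1, \ldots, E_m\}
\ \to \
\{\text{prime divisors of } Y\}.
$$
We write it as $P \mapsto Q$ and say that $P$ \emph{lies over} $Q$. Define the pullback of divisors from $Y$ to $X$ by linear extension of
$$
p^*Q \ := \ \sum_{P \mapsto Q} l_P P,
\qquad\qquad
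l_P \ := \ |T_P|.
$$

\begin{lemma}
\label{lem:pullback}
For every $f \in \KK(Y)^*$, we have
\begin{equation}
\label{eq:div}
\div_X(f) \ = \ p^*\div_Y(f).
\end{equation}
Moreover, $\Gamma(Y,\Of^*) = \KK^*$ holds and $\Cl(Y)$ is finitely generated.
\end{lemma}

\begin{proof}
If $P$ lies over $Q$, then the discrete valuation ring $\Of_{X,P}$ dominates $\Of_{Y,Q}$. So $\ord_P = e \cdot \ord_Q$ holds on $\KK(Y)^*$ for some $e \ge 1$, and Lemma~\ref{lem:isotropy} gives $e = l_P$. For $P = E_k$, the group $T_P$ is infinite, and the same lemma shows that $\ord_P$ vanishes on $\KK(Y)^*$. This proves~\eqref{eq:div}.

Consequently, units on $Y$ are units on $X$ and hence constant, and $p^*$ induces a homomorphism $\Cl(Y) \to \Cl(X)$. If $[C]$ is in its kernel, then $p^*C = \div(h)$ holds with a function $h$ that is unique up to a constant, and homogeneous by Lemma~\ref{lem:weights}~(iv). By~\eqref{eq:div} and injectivity of $p^*$ on divisors, $h$ has weight zero if and only if $C$ is principal. So $[C] \mapsto \wt(h)$ embeds the kernel into $M$, and $\Cl(Y)$ is finitely generated.
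\end{proof}

Choose any complement for $Y$ and enlarge it to a complement $N$ for $X$. By~\eqref{eq:rules} and~\eqref{eq:div}, we obtain a well defined ring homomorphism
$$
p^* \colon \R(Y) \ \to \ \R(X),
\qquad
f_C \ \mapsto \ f_{p^*C},
$$
which takes degree $[C]$ to degree $[p^*C]$.

Now we introduce division with remainder. For an invariant divisor $D = \sum d_P P$ on $X$, define a divisor on $Y$ by
$$
\lfloor D \rfloor \ := \ \sum_Q \Bigl( \min_{P \mapsto Q} \lfloor d_P/l_P \rfloor \Bigr) Q.
$$
Call an invariant divisor $F$ a \emph{remainder} if $\lfloor F \rfloor = 0$. Because of $\lfloor p^*C + D \rfloor = C + \lfloor D \rfloor$, every invariant divisor has a unique decomposition
$$
D \ = \ p^*C + F
$$
with a divisor $C$ on $Y$ and a remainder $F$, namely the one with $C = \lfloor D \rfloor$. A remainder can have negative coefficients only at the $E_k$, and these do not occur in $p^*C$. Thus, for any remainder $F$, we have
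\begin{equation}
\label{eq:eff}
p^*C + F \ge 0
\quad \Longleftrightarrow \quad
C \ge 0 \text{ and } F \ge 0.
\end{equation}

\begin{proposition}
\label{prop:basis}
Via $p^*$, the ring $\R(X)$ is a free $\R(Y)$-module. The canonical sections $1_F$ of the effective remainders $F$ form a basis.
\end{proposition}

\begin{proof}
We work in one degree $[D] \in \Cl(X)$ at a time, where $D$ is chosen invariant by Lemma~\ref{lem:weights}~(ii). Let $I$ be the set of pairs $([C],F)$, consisting of a class $[C] \in \Cl(Y)$ and a remainder $F$, such that $[p^*C+F] = [D]$. We have to show that the map
\begin{equation}
\label{eq:sum}
\bigoplus_{([C],F) \in I, \ F \ge 0} \R(Y)_{[C]} \ \to \ \R(X)_{[D]},
\end{equation}
given on the summand of $([C],F)$ by $s \mapsto p^*(s) \cdot 1_F$, is bijective.

For each $u \in M$, use Lemma~\ref{lem:weights}~(i) to choose a function $h_u$ of weight $u$, scaled so that $h_u \in N$. Division with remainder gives $D + \div(h_u) = p^*C(u) + F(u)$. The non-zero functions of weight $u$ are the $fh_u$ with $f \in \KK(Y)^*$. By~\eqref{eq:div}, they satisfy
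\begin{equation}
\label{eq:key}
D + \div(fh_u) \ = \ p^*\bigl(C(u) + \div_Y(f)\bigr) + F(u).
\end{equation}

We claim that $u \mapsto ([C(u)],F(u))$ is a bijection $M \to I$. Given $([C],F) \in I$, write $p^*C + F = D + \div(h)$. By Lemma~\ref{lem:weights}~(iv), we have $h = fh_u$ for some $u \in M$ and $f \in \KK(Y)^*$. Then~\eqref{eq:key} and uniqueness of the division yield $[C] = [C(u)]$ and $F = F(u)$. This is surjectivity. If $u$ and $v$ give the same pair, then $C(v) = C(u) + \div_Y(f)$ holds for some $f$, and~\eqref{eq:key} yields $\div(h_v) = \div(fh_u)$. So $h_v/(fh_u)$ is constant, and its weight $v-u$ is zero. This proves the claim.

From~\eqref{eq:key} and~\eqref{eq:eff}, we obtain
$$
L(D)_u \ = \
\begin{cases}
L(C(u)) \cdot h_u & \text{if } F(u) \ge 0, \\
0 & \text{otherwise}.
\end{cases}
$$
In the first case, the rules~\eqref{eq:rules} give, for every $f \in L(C(u))$,
$$
p^*(f_{C(u)}) \cdot 1_{F(u)} \ = \ f_{D + \div(h_u)} \ = \ (fh_u)_D.
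$$
Thus, identifying $\R(X)_{[D]}$ with $L(D)$, the map~\eqref{eq:sum} takes the summand belonging to $u$ isomorphically onto $L(D)_u$, and the weight spaces not reached in this way are zero. By Lemma~\ref{lem:weights}~(iii), the map is bijective.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
We use the notation of Theorem~\ref{thm2} for both. Theorem~\ref{thm1} is the case where $Y = X_0/T$, the $C_i$ are the divisors $q(D_j)$, and all $n_i$ equal one.

Since $F=0$ is an effective remainder, $p^* \colon \R(Y) \to \R(X)$ is injective by Proposition~\ref{prop:basis}. From $p^*C_i = \sum_j l_{ij}D_{ij}$ we get $p^*(1_{C_i}) = \prod_j 1_{D_{ij}}^{l_{ij}}$. So there is a $\Cl(X)$-graded homomorphism of $\R(Y)$-algebras
$$
\Phi \colon \R(Y)[S_k,T_{ij}] \,/\, \bangle{T_i^{l_i} - 1_{C_i}; \; 0 \le i \le r} \ \to \ \R(X)
$$
with $\Phi(S_k) = 1_{E_k}$ and $\Phi(T_{ij}) = 1_{D_{ij}}$. Replacing $T_i^{l_i}$ with $1_{C_i}$ as long as possible, we see that the source is spanned over $\R(Y)$ by the monomials divisible by no $T_i^{l_i}$.

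For a prime divisor $Q$ different from all $C_i$, the pullback $p^*Q$ is a prime divisor and therefore occurs in no remainder. Hence the effective remainders are exactly the divisors
$$
\sum_k \alpha_k E_k + \sum_{i,j} \beta_{ij} D_{ij},
\qquad
\alpha_k, \beta_{ij} \ge 0,
$$
such that for each $i$ there is a $j$ with $\beta_{ij} < l_{ij}$. Their coefficient vectors are precisely the exponent vectors of the above monomials. By Proposition~\ref{prop:basis}, $\Phi$ maps a spanning family bijectively to a basis. So it is an isomorphism.

If $\R(Y)$ is finitely generated, then the presentation shows that $\R(X)$ is too. Conversely, let $\R(X)$ be finitely generated. Setting all $S_k$, and all $T_{ij}$ with $j \ge 2$, equal to one, we obtain the finitely generated factor algebra
$$
\R(Y)[T_{01}, \ldots, T_{r1}] \,/\, \bangle{T_{i1}^{l_{i1}} - 1_{C_i}; \; 0 \le i \le r}.
$$
It is a free $\R(Y)$-module of rank $l_{01} \cdots l_{r1}$ and so contains $\R(Y)$. The Artin--Tate lemma~\cite[Prop.~7.8]{AM} states that if a finitely generated $\KK$-algebra is a finite module over a subalgebra, then the subalgebra is finitely generated. Hence $\R(Y)$ is finitely generated.
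\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Here $Y$ is a smooth separated curve; let $\overline{Y}$ be its smooth completion. By Lemma~\ref{lem:pullback}, the group $\Cl(Y)$ is finitely generated, and hence so is $\Cl(\overline{Y})$. The group of points of the Jacobian of $\overline{Y}$ is then finitely generated and divisible, thus trivial. This means $\overline{Y} \cong \PP_1$. By~\eqref{eq:div}, regular functions on $Y$ are regular on $X$ and hence constant. So we have $Y = \overline{Y}$.

Choose the complement for $Y$ as in Example~\ref{ex:P1}, such that $\R(Y) = \KK[x,y]$ and $1_{C_i} = c_ix - b_iy$. Since $r \ge 1$, the homomorphism
$$
\KK[U_0, \ldots, U_r] \ \to \ \KK[x,y],
\qquad
U_i \ \mapsto \ c_ix - b_iy
$$
is onto, and its kernel is generated by an $(r-1)$-dimensional space of linear forms. Let $g_i'$ be the determinant defining $g_i$, with the first row replaced by $(U_i,U_{i+1},U_{i+2})$. It lies in the kernel, since that row is mapped to a combination of the other two. The variable $U_{i+2}$ occurs in $g_i'$ with the coefficient $b_ic_{i+1} - b_{i+1}c_i \ne 0$ and does not occur in $g'_0, \ldots, g'_{i-1}$. Hence $g_0', \ldots, g_{r-2}'$ are linearly independent and generate the kernel. Insert this presentation of $\R(Y)$ into Theorem~\ref{thm2}. The relations $U_i = T_i^{l_i}$ eliminate the $U_i$ and turn $g_i'$ into $g_i$.
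\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
K.~Altmann, J.~Hausen:
Polyhedral divisors and algebraic torus actions.
Math. Ann. 334 (2006), 557--607.

\bibitem{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface:
Cox rings.
Cambridge Studies in Advanced Mathematics 144, Cambridge University Press, 2015.

\bibitem{AM}
M.~F.~Atiyah, I.~G.~Macdonald:
Introduction to commutative algebra.
Addison-Wesley, 1969.

\bibitem{Br}
M.~Brion:
The total coordinate ring of a wonderful variety.
J. Algebra 313 (2007), 61--99.

\bibitem{Co}
D.~A.~Cox:
The homogeneous coordinate ring of a toric variety.
J. Algebraic Geom. 4 (1995), 17--50.

\bibitem{De}
M.~Demazure:
Anneaux gradu\'es normaux.
In: Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours 37, Hermann, 1988, 35--68.

\bibitem{Fo}
R.~M.~Fossum:
The divisor class group of a Krull domain.
Springer, 1973.

\bibitem{HS}
J.~Hausen, H.~S\"uss:
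The Cox ring of an algebraic variety with torus action.
Adv. Math. 225 (2010), 977--1012; arXiv:0903.4789.

\bibitem{HW}
J.~Hausen, M.~Wrobel:
Non-complete rational $T$-varieties of complexity one.
Math. Nachr. 290 (2017), 815--826; arXiv:1512.08930.

\bibitem{PS}
L.~Petersen, H.~S\"uss:
Torus invariant divisors.
Israel J. Math. 182 (2011), 481--504.

\bibitem{Su}
H.~Sumihiro:
Equivariant completion.
J. Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem{Ve}
A.~Vezier:
Equivariant Cox ring.
arXiv:2009.08675.

\end{thebibliography}

\end{document}
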